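\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof#1.}\ }{\hfill$\square$\par\medskip}
\newenvironment{ex}[1]{\par\medskip\noindent\textbf{#1}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\D}{\mathcal{D}}
\newcommand{\CG}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ConGolog}{\textsf{ConGolog}}
\newcommand{\anyseqhl}{\text{\textsc{anyseqhl}}}
\newcommand{\limp}{\supset}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\pre}[1]{\phi^{\w{Poss}}_{#1}}
\newcommand{\ssa}[1]{\phi^{\w{ssa}}_{#1}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pb}[1]{\textsc{#1}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\EXPSPACE}{\textup{EXPSPACE}}

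\begin{document}

\begin{frontmatter}

\title{Verifying and Synthesizing Abstractions of\\ Situation Calculus Action Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banihashemi, De Giacomo and Lesp\'erance characterize when one action theory is a \emph{sound abstraction} of another by means of second-order entailments. We show that, for finite theories and arbitrary \ConGolog{} refinement mappings, soundness is equivalent to the provability of an explicit family of \emph{first-order} formulas. This is optimal: soundness is $\Pi^0_2$-complete. No such characterization exists for \emph{complete abstraction}, which is $\Pi^1_2$-complete, and the existence of a sound abstraction is $\Sigma^0_3$-complete. When the low-level theory is bounded, with the bound given in unary, soundness and existence become \PSPACE-complete. In this case we also construct, in \emph{polynomial time}, a first-order action theory that is a sound and complete abstraction whenever any sound abstraction exists. The construction allows an infinite object domain, incomplete initial information, loops and concurrency. Finally, if the given high-level fluents are insufficient but some additional fluents would suffice, then one additional fluent does. It is computable in polynomial time and gives the coarsest possible abstraction.
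\end{abstract}

\end{frontmatter}

\section{Introduction}

It is easier to plan for an agent, and to explain what it does, if its detailed action theory can be replaced by a simpler one. Banihashemi, De Giacomo and Lesp\'erance \cite{BDL17,BDL} made this precise in the situation calculus. A \emph{refinement mapping} translates high-level fluents into low-level formulas and high-level actions into low-level \ConGolog{} programs. The high-level theory is a \emph{sound abstraction} if each low-level model is bisimilar to a high-level model. It is a \emph{complete abstraction} if each high-level model is bisimilar to a low-level one.

Their main verification theorem gives necessary and sufficient conditions for soundness. These conditions quantify over all program executions and are second-order. Their conditions for completeness quantify over models as well. Later work gives first-order conditions that are only sufficient \cite{CKL}, and synthesis methods that either produce second-order axioms \cite{LLLL} or restrict the mapping \cite{Fang}.

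In this paper, we first replace the second-order conditions for soundness by first-order provability (Theorem~\ref{thm:fo}). The mapping is unrestricted, and the result covers every finite low-level theory. It implies that a sound abstraction always has refinements of uniformly bounded length for each length of abstract plan.

One would like more: finitely many first-order conditions, similar conditions for completeness, and a first-order abstraction whenever the mapping is Markovian. We prove that each of these is impossible in general. We do so by determining the exact degree of unsolvability of the verification and existence problems (Theorem~\ref{thm:degrees}).

We then prove that all three are possible when the low-level theory is \emph{bounded} \cite{DLP}, a case that \cite{BDL} proposes for future work. Soundness and completeness each reduce to one first-order sentence of polynomial size (Theorem~\ref{thm:sentences}). A sound and complete abstraction, if there is one, can be written down in polynomial time (Theorem~\ref{thm:synth}). If there is none because the high-level fluents reveal too little, we compute in polynomial time the coarsest repair, which needs only one new fluent (Theorem~\ref{thm:repair}). Table~\ref{tab} collects the complexity results.

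\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\hline
Question & Finite theories & Bounded low level\\
\hline
Is $\D_h$ sound? & $\Pi^0_2$ & \PSPACE\\
Is $\D_h$ complete? & $\Pi^1_2$ & $\Sigma^0_1$ $(\dagger)$\\
Is some theory sound? & $\Sigma^0_3$ & \PSPACE\\
Is some theory sound and complete? & $\Pi^1_2$ & \PSPACE\\
Is some theory sound after adding fluents? & $\Sigma^0_3$ & \PSPACE\\
\hline
\end{tabular}
\caption{Each problem is complete for the class shown. The bound is in unary. Entry $(\dagger)$ becomes \PSPACE{} if the initial states of $\D_h$ are bounded too.}
\label{tab}
\end{table}

Section~\ref{sec:prelim} recalls the framework. Section~\ref{sec:fo} gives the first-order characterization, and Section~\ref{sec:limits} shows that it cannot be improved. Sections~\ref{sec:bounded}, \ref{sec:synth} and~\ref{sec:repair} treat verification, synthesis and repair for bounded theories. Section~\ref{sec:related} compares our results with earlier work, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

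\section{Preliminaries}\label{sec:prelim}

\paragraph{Action Theories and Programs}
We use the setting of \cite{BDL}. The objects form a countably infinite set $\N$ of standard names. There are finitely many action types and finitely many relational fluents. By a \emph{formula} we mean a first-order formula about objects, with situation arguments suppressed; $\phi[s]$ restores them. A \emph{basic action theory} (BAT) $\D$ \cite{Reiter} has the foundational axioms, unique name and domain closure axioms for actions and objects, an initial description $\D_{S_0}$, and precondition and successor state axioms. We regard $\D_{S_0}$ as a set of sentences, and take the last two kinds of axioms in the form
\[
\w{Poss}(A(\vec x),s)\equiv\pre{A}(\vec x)[s],\qquad
F(\vec y,do(A(\vec x),s))\equiv\ssa{F,A}(\vec y,\vec x)[s].
\]
The axioms for actions allow any BAT to be put in this form, and input sizes refer to it. We call $\D$ \emph{finite} if $\D_{S_0}$ is finite.

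Programs are given by the grammar
\[
\delta::=A(\vec t\,)\ \mid\ \phi?\ \mid\ \delta_1;\delta_2\ \mid\ (\delta_1|\delta_2)\ \mid\ \pi x.\delta\ \mid\ \delta^*\ \mid\ \delta_1\|\delta_2,
\]
where $x$ is an object variable. Their semantics \cite{DLL}, axiomatized by $\CG$, is recalled in the appendix. We write $\w{Do}(\delta,s,s')$ if $\delta$ has a terminating execution from $s$ to $s'$. The programs in \cite{BDL} are required to be situation-determined, meaning that the actions performed determine the remaining program. Our upper bounds do not use this, and all our lower bounds respect it.

\paragraph{Abstractions}
A \emph{refinement mapping} $m$ from a high-level BAT $\D_h$ to a low-level BAT $\D_l$ assigns a low-level program $m(A(\vec x))$ to each high-level action type and a low-level formula $m(F(\vec y))$ to each high-level fluent. It acts on formulas by substitution and on action sequences by sequential composition. We write
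\[
\anyseqhl\doteq\big(\,|_{A}\ \pi\vec x.m(A(\vec x))\big)^*.
\]
Models $M_h$ of $\D_h$ and $M_l$ of $\D_l\cup\CG$ are \emph{$m$-bisimilar} if some relation between their situations contains the pair of initial situations and has the following properties. Whenever it relates $s_h$ and $s_l$:
\begin{enumerate}
\item $F(\vec y)$ holds in $s_h$ exactly when $m(F(\vec y))$ holds in $s_l$;
\item a high-level action $\alpha$ is possible in $s_h$ exactly when $\w{Do}(m(\alpha),s_l,s_l')$ holds for some $s_l'$;
\item each such $s_l'$ is related to $do(\alpha,s_h)$.
\end{enumerate}
Sound and complete abstractions are defined from this notion as in the introduction.

\paragraph{States}
A \emph{state} is an interpretation of the fluents over the domain $\N$, with each name denoting itself. It is an \emph{initial state} of $\D$ if it satisfies $\D_{S_0}$. Every initial state is the state of $S_0$ in some model of $\D\cup\CG$, and it determines the states of all other situations.

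The \emph{image} $m(p)$ of a low-level state $p$ is the high-level state in which $F(\vec y)$ holds iff $p\models m(F(\vec y))$. Thus $m(p)\models\phi$ iff $p\models m(\phi)$. For a ground high-level action or action sequence $\alpha$, we write $p\xrightarrow{\alpha}p'$ if some terminating execution of $m(\alpha)$ leads from state $p$ to state $p'$. We then say that $\alpha$ is \emph{executable} in $p$ and that $p'$ is \emph{reachable from} $p$. A state is \emph{reachable} if it is reachable from an initial state of $\D_l$. These are the states of the situations $s$ satisfying $\w{Do}(\anyseqhl,S_0,s)$.

We call $p$ \emph{faithful} to $\D_h$ if, for all ground high-level actions $A(\vec x)$:
\begin{description}
\item[(F1)] $p\models m(\pre{A}(\vec x))$ iff $A(\vec x)$ is executable in $p$;
\item[(F2)] if $p\xrightarrow{A(\vec x)}p'$, then for all $F$ and $\vec y$, we have $p\models m(\ssa{F,A}(\vec y,\vec x))$ iff $p'\models m(F(\vec y))$.
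\end{description}
In this terminology, the characterizations of \cite{BDL} read as follows.

\begin{thm}[{\cite[Theorems 10 and 15]{BDL}}]\label{thm:bdl}
\leavevmode
\begin{enumerate}
\item $\D_h$ is a sound abstraction of $\D_l$ iff the image of every initial state of $\D_l$ satisfies $\D^h_{S_0}$ and every reachable state is faithful.
\item $\D_h$ is a complete abstraction of $\D_l$ iff every initial state of $\D_h$ is the image of an initial state $p$ of $\D_l$ such that all states reachable from $p$ are faithful.
\end{enumerate}
\end{thm}

\paragraph{Decision Problems}
The problems \pb{Sound} and \pb{Complete} take $m$ and finite $\D_h,\D_l$ as input. Three more problems take only $m$, with its high-level signature, and a finite $\D_l$. \pb{HasSound} asks whether some BAT is a sound abstraction. \pb{HasExact} asks whether some BAT is a sound and complete abstraction. \pb{Repair} asks whether some BAT is a sound abstraction relative to some \emph{extension} of $m$. An extension adds finitely many high-level fluents, each mapped to a low-level formula, and changes nothing else.

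\section{Sound Abstraction in First-Order Logic}\label{sec:fo}

Let $\w{UNA}$ be the set of inequalities between distinct names. Put $T_l=\D^l_{S_0}\cup\w{UNA}$ and $T_h=\D^h_{S_0}\cup\w{UNA}$. The symbol $\vdash$ denotes ordinary first-order provability, without domain closure or induction.

A \emph{pattern} $w$ is a finite sequence of low-level action terms whose arguments are distinct variables. Different patterns in one formula use different variables. We write $\phi^w$ for the regression of $\phi$ through $w$ \cite{Reiter}, so that $\phi^w[s]$ is equivalent to $\phi[do(w,s)]$. For each program $\delta$ one can compute a formula $\w{Run}_{\delta,w}$ such that $\w{Run}_{\delta,w}[s]$ is equivalent to $\w{Do}(\delta,s,do(w,s))$; see Lemma~\ref{lem:prog}. We abbreviate
\[
\w{Seq}_w\doteq\w{Run}_{\anyseqhl,w},\qquad \w{Ref}_{A,u}(\vec x)\doteq\w{Run}_{m(A(\vec x)),u},
\]
and write $\exists u$ for quantification over the variables of $u$. Free variables are read universally.

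\begin{thm}\label{thm:fo}
Suppose that infinitely many names do not occur in $\D^l_{S_0}$, as is the case when $\D_l$ is finite. Then $\D_h$ is a sound abstraction of $\D_l$ relative to $m$ if and only if the following hold.
\begin{description}
\item[(a)] $T_l\vdash m(\phi)$ for each $\phi\in\D^h_{S_0}$.
\item[(b)] For all patterns $w,u$ and high-level action types $A$,
\begin{multline*}
T_l\vdash \w{Seq}_w\land\w{Ref}_{A,u}(\vec x)^w\limp{}\\
m(\pre{A}(\vec x))^w\land\bigwedge_F\forall\vec y\,\big(m(\ssa{F,A}(\vec y,\vec x))^w\equiv m(F(\vec y))^{wu}\big).
\end{multline*}
\item[(c)] For all $w$ and $A$, there is a number $k$ such that
\[
T_l\vdash \w{Seq}_w\land m(\pre{A}(\vec x))^w\limp\bigvee_{|u|\le k}\exists u.\w{Ref}_{A,u}(\vec x)^w.
\]
\end{description}
\end{thm}

The disjunction in (c) is finite, since we identify patterns that differ only in their variables. The substance of the theorem is that (c) is necessary: the termination of a refinement, even one with loops, always has a first-order proof. This gives a uniform bound on the cost of refining a plan.

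\begin{corollary}\label{cor:short}
Let $\D_h$ be a sound abstraction of a finite $\D_l$. There is a computable function $f$ with the following property. If a sequence of $n$ high-level actions is executable in an initial state, then it has an executable refinement in that state with at most $f(n)$ primitive actions.
\end{corollary}

\begin{ex}{Example.}
A truck carries parcels. The low-level fluent $\w{In}(x)$ is initially empty. The action $\w{load}(x)$ adds a parcel that is absent, and $\w{unload}(x)$ removes one that is present. Let
\[
\begin{array}{l}
m(\w{Loaded})=\exists x.\w{In}(x),\qquad m(\w{Put})=\pi x.\w{load}(x),\\
m(\w{Clear})=(\pi x.\w{unload}(x))^*;(\lnot\exists x.\w{In}(x))?.
\end{array}
\]
At the high level, both actions are always possible, $\w{Put}$ makes $\w{Loaded}$ true, and $\w{Clear}$ makes it false. This abstraction is sound. If $w$ consists of $n$ loads, the least $k$ for $\w{Clear}$ in (c) is $n$. So $k$ must be allowed to depend on $w$. If we change $\D^l_{S_0}$ to any finite description that permits arbitrarily large initial loads, then (c) fails for the empty pattern, and the abstraction is no longer sound.
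\end{ex}

Completeness is used in \cite[Theorem 13]{BDL} to transfer entailments from the low level to the high level. For sound abstractions, this consequence also has a first-order characterization.

\begin{proposition}\label{prop:transfer}
Let $\D_h$ be a sound abstraction of $\D_l$, with both finite. The following are equivalent.
\begin{enumerate}
\item For all ground high-level sequences $\vec\alpha$ and sentences $\phi$, if $\D_l\cup\CG$ entails $\exists s.\w{Do}(m(\vec\alpha),S_0,s)\land m(\phi)[s]$, then $\D_h$ entails $\w{Executable}(do(\vec\alpha,S_0))\land\phi[do(\vec\alpha,S_0)]$.
\item For all high-level sentences $\phi$, if $T_l\vdash m(\phi)$ then $T_h\vdash\phi$.
\end{enumerate}
\end{proposition}

\section{Limits of Verification}\label{sec:limits}

Theorem~\ref{thm:fo} has infinitely many conditions, has a hypothesis on names, and does not cover completeness itself. The next result shows that none of these can be helped. Completeness for a class refers to many-one reductions.

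\begin{thm}\label{thm:degrees}
\leavevmode
\begin{enumerate}
\item \pb{Sound} is $\Pi^0_2$-complete. It remains so if $m$ maps every action to a primitive action. It also remains so if $\D_l$ has a single initial state and all fluents have arity at most one.
\item \pb{HasSound} and \pb{Repair} are $\Sigma^0_3$-complete.
\item \pb{Complete} is $\Pi^1_2$-complete, even for abstractions known to be sound. \pb{HasExact} is $\Pi^1_2$-complete.
\item If $\D^l_{S_0}$ may be any decidable set of sentences, then soundness is $\Pi^1_1$-complete.
\end{enumerate}
\end{thm}

By part 1, soundness cannot be effectively reduced to finitely many first-order proofs. By part 4, Theorem~\ref{thm:fo} is false without its hypothesis, since conditions (a)--(c) are arithmetical for such inputs. By part 3, completeness cannot be characterized even by a computable family of entailments like those in Theorem~\ref{thm:bdl}(1), since these are $\Pi^1_1$. In particular, completeness is strictly stronger than the property in Proposition~\ref{prop:transfer}.

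\section{Verification for Bounded Theories}\label{sec:bounded}

Let $b\ge1$. A state is \emph{$b$-bounded} if each fluent holds of at most $b$ tuples. The pair $(\D_l,m)$ is \emph{$b$-bounded} if $\D_l$ is finite, every reachable state is $b$-bounded, and so is every state visited by a partial execution of some $m(\alpha)$ from a reachable state. If $\D_l$ is finite and bounded by $b$ in the sense of \cite{DLP}, this holds for every $m$. There may still be infinitely many initial states, and a run may involve infinitely many objects. The high-level theory need not be bounded.

We take $b$ as part of the input, in unary unless stated otherwise. Boundedness is a promise about the input.

A $b$-bounded state can be stored in a tuple of objects. Fix distinct names $0,1,2$. A \emph{code} $z$ has $b$ slots for each low-level fluent $F$, and each slot consists of a flag and an argument tuple for $F$. In the state $\st(z)$, the fluent $F$ holds of the tuples in those of its slots whose flag is $1$. Let $\phi\at z$ be the result of replacing each fluent atom in $\phi$ by the corresponding disjunction over slots. Then $\phi\at z$ is true iff $\st(z)\models\phi$. It is an \emph{equality formula}, that is, it mentions only equality and names. The main step is that whole program executions also have short equality formulas.

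\begin{lem}\label{lem:codes}
For a $b$-bounded pair $(\D_l,m)$, one can compute in polynomial time equality formulas $\w{Init}$, $\w{Reach}$, $\w{Tr}_A$ and $\w{Path}$ such that:
\begin{enumerate}
\item $\w{Init}(z)$ holds iff $\st(z)$ is initial, and $\w{Reach}(z)$ holds iff $\st(z)$ is reachable;
\item if $\st(z)$ is reachable, then $\w{Tr}_A(\vec x,z,z')$ holds iff $\st(z)\xrightarrow{A(\vec x)}\st(z')$;
\item if $\st(z)$ is reachable, then the states $\st(z')$ with $\w{Path}(z,z')$ are exactly those reachable from $\st(z)$.
\end{enumerate}
\end{lem}

We connect codes to the high level by the formula
\[
\w{Img}(z)\doteq\bigwedge_F\forall\vec y\,\big(F(\vec y)\equiv m(F(\vec y))\at z\big),
\]
where $F$ ranges over the high-level fluents. It holds in exactly one high-level state, namely $m(\st(z))$.

\begin{thm}\label{thm:sentences}
Given a $b$-bounded pair $(\D_l,m)$ and a finite $\D_h$, one can compute in polynomial time an equality sentence $\w{Snd}$ and a high-level sentence $\w{Cmp}$ such that $\D_h$ is a sound abstraction iff $\w{Snd}$ is true, and a complete abstraction iff $T_h\vdash\w{Cmp}$.
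\end{thm}

\begin{thm}\label{thm:pspace}
For $b$-bounded pairs, \pb{Sound}, \pb{HasSound}, \pb{HasExact} and \pb{Repair} are \PSPACE-complete. \pb{Complete} is $\Sigma^0_1$-complete, and it is \PSPACE-complete if the initial states of $\D_h$ are also $b$-bounded. With $b$ in binary, each of the \PSPACE-complete problems becomes \EXPSPACE-complete.
\end{thm}

\section{Synthesis}\label{sec:synth}

Two low-level states \emph{agree} if they have the same image and the same ground high-level actions are executable in them. Following \cite{LLLL}, we call $m$ \emph{Markovian} if the following holds for all reachable $p,q$ with $m(p)=m(q)$: the states $p$ and $q$ agree, and $p\xrightarrow{\alpha}p'$ and $q\xrightarrow{\alpha}q'$ imply $m(p')=m(q')$. The case $p=q$ is included. By (F1) and (F2), a mapping that has a sound abstraction is Markovian, whether or not the theory is bounded.

For a bounded pair, let $\D^\star(m)$ be the BAT with the initial axiom $\exists z(\w{Init}(z)\land\w{Img}(z))$ and with
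\begin{align*}
\pre{A}(\vec x)&\doteq\exists z,z'\big(\w{Reach}(z)\land\w{Img}(z)\land\w{Tr}_A(\vec x,z,z')\big),\\
\ssa{F,A}(\vec y,\vec x)&\doteq\exists z,z'\big(\w{Reach}(z)\land\w{Img}(z)\land\w{Tr}_A(\vec x,z,z')\land m(F(\vec y))\at{z'}\big).
\end{align*}
These are first-order formulas over the high-level fluents alone. They guess a reachable low-level state with the current image and run the refinement on it.

\begin{thm}\label{thm:synth}
For a $b$-bounded pair $(\D_l,m)$, the BAT $\D^\star(m)$ is computable in polynomial time, and the following are equivalent.
\begin{enumerate}
\item Some BAT is a sound abstraction of $\D_l$ relative to $m$.
\item $m$ is Markovian.
\item $\D^\star(m)$ is a sound and complete abstraction of $\D_l$ relative to $m$.
\end{enumerate}
No algorithm computes a sound abstraction for all Markovian $b$-bounded pairs in time polynomial in $\log b$ and the size of $(\D_l,m)$.
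\end{thm}

Thus constructing the abstraction takes polynomial time, although deciding whether it is correct is \PSPACE-complete. The next result shows what remains without a bound on the low level.

\begin{proposition}\label{prop:unbounded}
Let $\D_l$ be finite.
\begin{enumerate}
\item Suppose that the images of the reachable states are $b$-bounded, as they are when the high-level fluents are propositional. Then a finite sound and complete abstraction exists iff $m$ is Markovian. No algorithm computes one in all such cases.
\item There is a Markovian $m$, over a $\D_l$ with one initial state and only finite fluent extensions in its reachable states, such that no extension of $m$ has a sound abstraction.
\end{enumerate}
\end{proposition}

\section{Repairing a Mapping}\label{sec:repair}

A mapping may fail to be Markovian only because its fluents hide too much. We now determine when more fluents help, and which to add. Call $m$ \emph{uniform} if any two states reached from the same initial state by the same high-level action sequence agree. This adapts the nondeterministic uniformity of \cite{LLLL}, and concerns only what the high level can observe.

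\begin{thm}\label{thm:repair}
For a $b$-bounded pair $(\D_l,m)$, one can compute in polynomial time an extension $m^+$ of $m$ by a single fluent such that the following are equivalent.
\begin{enumerate}
\item Some extension of $m$ has a sound abstraction.
\item $m$ is uniform.
\item $\D^\star(m^+)$ is a sound and complete abstraction of $\D_l$ relative to $m^+$.
\end{enumerate}
Moreover, $m^+$ is the coarsest repair. If an extension $m'$ has a sound abstraction, then $m'(p)=m'(q)$ implies $m^+(p)=m^+(q)$ for all reachable $p,q$.
\end{thm}

The new fluent has polynomial arity. It holds of the codes of all reachable states that the high level can never distinguish from the current one.

\begin{ex}{Example Cont.}
Give the truck a capacity $b\ge2$, and replace $\w{Clear}$ by an action $\w{Take}$ with $m(\w{Take})=\pi x.\w{unload}(x)$. The mapping is not Markovian. Loads of one and two parcels have the same image, but $\w{Take}$ leads from them to different images. The mapping is uniform, since the action sequence determines the number of parcels. The fluent added by Theorem~\ref{thm:repair} records exactly this number.

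Without the capacity, the mapping is still uniform, but it cannot be repaired. Suppose that $m'$ is a Markovian extension. All loads of $n$ parcels are reached by $\w{Put}^n$, so they have the same image under $m'$. This image is therefore invariant under all permutations of $\N$ that fix the names in $m'$. Only finitely many high-level states have this invariance. Hence two loads of different sizes have the same image. By the Markov property they allow the same number of consecutive $\w{Take}$ actions, which is false.
\end{ex}

\section{Related Work}\label{sec:related}

The framework and Theorem~\ref{thm:bdl} are due to Banihashemi, De Giacomo and Lesp\'erance \cite{BDL17,BDL}. Cui, Kuang and Liu \cite{CKL} verify abstractions for generalized planning by regression, using a first-order sufficient condition. Theorem~\ref{thm:fo} is necessary and sufficient, and allows loops and concurrency. Their setting has counting and transitive closure, to which our compactness argument does not extend. The use of compactness to bound the runs of a program that halts in all models is classical in the theory of program schemes \cite{KP}. The gap between Proposition~\ref{prop:transfer} and Theorem~\ref{thm:degrees}(3) parallels the gap between deductive and model-theoretic conservative extensions \cite{KLWW}.

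The closest work on synthesis is by Luo, Liu, Lesp\'erance and Lin \cite{LLLL}. For Markovian mappings they obtain a sound and complete abstraction whose axioms may be second-order, and they show that it is computable in the propositional case. Proposition~\ref{prop:unbounded}(2) shows that first-order axioms do not suffice in general. Theorem~\ref{thm:synth} extends computability to bounded first-order theories and achieves polynomial time. Luo \cite{Luo} checks the existence of propositional abstractions of finite-state systems by model checking. Fang et al.\ \cite{Fang} compute abstractions in linear integer arithmetic, for restricted mappings whose programs are guarded actions. Their low-level theories need not be bounded, so their result and ours are incomparable. Banihashemi, Lesp\'erance and Mancanelli \cite{BLM} build an abstract theory incrementally, through validated steps chosen by a knowledge engineer.

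Bounded theories and their decidable verification are due to De Giacomo, Lesp\'erance and Patrizi \cite{DLP}. With Sardina \cite{DLPS}, they extended this to \ConGolog{} programs, keeping the values of pick variables in a separate environment. Lemma~\ref{lem:prog} uses that idea. Given these results, the mere decidability of soundness for bounded theories is to be expected. Our contribution here is the exact complexity, the treatment of completeness, and polynomial-time synthesis and repair. The short formulas for reachability use the repeated squaring of Savitch \cite{Savitch} and Stockmeyer \cite{Stockmeyer}. The repair is a Myhill--Nerode construction, related to the one for automata over infinite alphabets \cite{BKL}.

\section{Conclusion}\label{sec:concl}

We have shown that soundness of an abstraction between finite action theories is a matter of first-order provability, and we have determined the exact complexity of the main verification and existence problems. For bounded low-level theories, the abstract theory and any missing high-level information can both be constructed in polynomial time.

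The synthesized axioms are short, but they have many quantifiers and are not meant to be read by a designer. Evaluating them can be \PSPACE-hard. It would be useful to find classes of mappings for which simpler axioms always exist. Our repair also keeps the high-level actions fixed. When the mapping is not uniform, one has to split actions or drop fluents, and we leave the best way of doing so open.

\appendix

\section{Proofs}

\subsection{Programs}

We recall the transition semantics used in \cite{BDL}. An action term is not final. If it is possible, it can be performed, leaving $\w{True}?$. A test has no transitions and is final iff it holds. The program $\delta_1;\delta_2$ steps to $\delta_1';\delta_2$ when $\delta_1$ steps to $\delta_1'$, and it has the steps of $\delta_2$ when $\delta_1$ is final. The program $\delta_1\|\delta_2$ steps in either component. Both are final iff both components are. The program $\delta_1|\delta_2$ has the steps of both components and is final iff one of them is. The same holds for $\pi y.\delta$ and the instances of $\delta$. The program $\delta^*$ is final, and it steps to $\delta';\delta^*$ when $\delta$ steps to $\delta'$. Each step thus performs exactly one action. $\w{Do}$ means a finite sequence of steps that ends in a final program.

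\begin{lem}\label{lem:prog}
For a program $\delta$ one can compute in polynomial time a formula $\w{Fin}_\delta(c)$ and, for each action type $B$, a formula $\w{Step}_{\delta,B}(c,\vec v,c')$ with the following property. Here $c,c'$ are tuples of object variables, and the free variables of $\delta$ may also occur.

Let $s_i=do(B_i(\vec v_i),s_{i-1})$ for $1\le i\le n$. Then $\w{Do}(\delta,s_0,s_n)$ holds iff there are tuples $c_0=\vec0,c_1,\dots,c_n$ such that $\w{Fin}_\delta(c_n)[s_n]$ holds and, for $1\le i\le n$,
\[
\big(\pre{B_i}(\vec v_i)\land\w{Step}_{\delta,B_i}(c_{i-1},\vec v_i,c_i)\big)[s_{i-1}].
\]
\end{lem}

\begin{proofof}{}
Rename bound variables apart. We define the formulas by recursion on $\delta$, together with a remaining program $\delta^c$ for each value of $c$. Fix $B$. We write $\w{Fin}_i$ for $\w{Fin}_{\delta_i}(c_i)$ and $\w{Step}_i$ for $\w{Step}_{\delta_i,B}(c_i,\vec v,c_i')$.
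\begin{itemize}
\item $\delta=B'(\vec t\,)$, with $c=(f)$. Then $\delta^c$ is $\delta$ if $f=0$, and $\w{True}?$ otherwise. $\w{Fin}$ is $f\ne0$. $\w{Step}$ is $f=0\land f'=1\land\vec v=\vec t$ if $B=B'$, and $\w{False}$ otherwise.
\item $\delta=\phi?$, with $c$ empty. Then $\delta^c=\delta$, $\w{Fin}$ is $\phi$, and $\w{Step}$ is $\w{False}$.
\item $\delta=\delta_1;\delta_2$, with $c=(f,c_1,c_2)$. Then $\delta^c$ is $\delta_1^{c_1};\delta_2^{c_2}$ if $f=0$, and $\delta_2^{c_2}$ otherwise. $\w{Fin}$ is $(f\ne0\lor\w{Fin}_1)\land\w{Fin}_2$. $\w{Step}$ is
\begin{multline*}
(f=0\land f'=0\land\w{Step}_1\land c_2'=c_2)\lor{}\\
((f\ne0\lor\w{Fin}_1)\land f'=1\land\w{Step}_2\land c_1'=c_1).
\end{multline*}
\item $\delta=\delta_1|\delta_2$, with $c=(f,c_1,c_2)$. Then $\delta^c$ is $\delta_f^{c_f}$ if $f\in\{1,2\}$, and $\delta_1^{c_1}|\delta_2^{c_2}$ otherwise. $\w{Fin}$ is $(f\ne2\land\w{Fin}_1)\lor(f\ne1\land\w{Fin}_2)$. $\w{Step}$ is
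\[
(f\ne2\land f'=1\land\w{Step}_1\land c_2'=c_2)\lor(f\ne1\land f'=2\land\w{Step}_2\land c_1'=c_1).
\]
\item $\delta=\delta_1\|\delta_2$, with $c=(c_1,c_2)$. Then $\delta^c=\delta_1^{c_1}\|\delta_2^{c_2}$. $\w{Fin}$ is $\w{Fin}_1\land\w{Fin}_2$. $\w{Step}$ is $(\w{Step}_1\land c_2'=c_2)\lor(\w{Step}_2\land c_1'=c_1)$.
\item $\delta=\pi y.\delta_1$, with $c=(f,r,c_1)$. Then $\delta^c$ is $\pi y.\delta_1^{c_1}$ if $f=0$, and otherwise $\delta_1^{c_1}$ with $r$ substituted for $y$. $\w{Fin}$ is $\exists y((f=0\lor y=r)\land\w{Fin}_1)$. $\w{Step}$ is $\exists y((f=0\lor y=r)\land f'=1\land r'=y\land\w{Step}_1)$.
\item $\delta=\delta_1^*$, with $c=(f,c_1)$. Then $\delta^c$ is $\delta$ if $f=0$, and $\delta_1^{c_1};\delta$ otherwise. $\w{Fin}$ is $f=0\lor\w{Fin}_1$. $\w{Step}$ is
\begin{multline*}
f'=1\land\exists d\,\Big(\w{Step}_{\delta_1,B}(d,\vec v,c_1')\land{}\\
\big((f\ne0\land d=c_1)\lor((f=0\lor\w{Fin}_1)\land d=\vec0)\big)\Big).
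\end{multline*}
\end{itemize}
Comparing each clause with the semantics gives three facts by induction on $\delta$. First, $\delta^{\vec0}=\delta$. Second, $\delta^c$ is final in $s$ iff $\w{Fin}_\delta(c)[s]$. Third, if $B(\vec v)$ is possible in $s$, then the programs to which $\delta^c$ steps by performing it are exactly the $\delta^{c'}$ with $\w{Step}_{\delta,B}(c,\vec v,c')[s]$. The stated property follows by induction on $n$.

In each clause, $\w{Fin}$ uses each $\w{Fin}_i$ at most once, and $\w{Step}$ uses each $\w{Step}_i$ and each $\w{Fin}_i$ at most once. The tuples have linear length. So the formulas have polynomial size.
\end{proofof}

We obtain $\w{Run}_{\delta,w}$ by regressing the conditions of the lemma to $s_0$ and quantifying $c_1,\dots,c_n$ existentially. The lemma also confirms that the executions of a program depend only on the state in which it starts.

\subsection{Sound Abstraction in First-Order Logic}

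\begin{lem}\label{lem:names}
Let $\Gamma$ be a set of formulas with finitely many free variables in total. Suppose that infinitely many names do not occur in $\Gamma$. Then $\Gamma\cup\w{UNA}$ is satisfiable in first-order logic iff $\Gamma$ is satisfied in some state under some assignment.
\end{lem}

\begin{proofof}{}
Every state satisfies $\w{UNA}$. Conversely, if $\Gamma\cup\w{UNA}$ is satisfiable, it is satisfied in a countable structure $K$. Let $C$ be the set of names in $\Gamma$. The names outside $C$ denote infinitely many elements of $K$, none of which is denoted by a name in $C$. So there is a bijection from $K$ to $\N$ that sends the denotation of each $n\in C$ to $n$. Transport the fluents and the assignment along it.
\end{proofof}

In particular, under the hypothesis of Theorem~\ref{thm:fo}, a formula $\psi$ holds in all initial states iff $T_l\vdash\psi$. To see this, take $\Gamma=\D^l_{S_0}\cup\{\lnot\psi\}$.

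\begin{proofof}{ of Theorem~\ref{thm:fo}}
The reachable states are exactly those obtained by performing some pattern $w$ in an initial state, under an assignment that satisfies $\w{Seq}_w$ there. A formula $\phi$ holds in the resulting state iff $\phi^w$ holds in the initial state.

By the remark above, (a) therefore says that the images of initial states satisfy $\D^h_{S_0}$. Likewise, (b) says that all reachable states satisfy (F2) and the right-to-left half of (F1). The other half of (F1), for all reachable states, is the following statement.
\begin{description}
\item[(c$'$)] For all $w$ and $A$, whenever an initial state and an assignment satisfy $\w{Seq}_w\land m(\pre{A}(\vec x))^w$, they satisfy $\exists u.\w{Ref}_{A,u}(\vec x)^w$ for some $u$.
\end{description}
By Theorem~\ref{thm:bdl}(1), it remains to prove that (c) and (c$'$) are equivalent. Clearly (c) implies (c$'$). Suppose that (c) fails for $w$ and $A$, and let
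\[
\Gamma=\D^l_{S_0}\cup\{\w{Seq}_w,\ m(\pre{A}(\vec x))^w\}\cup\{\lnot\exists u.\w{Ref}_{A,u}(\vec x)^w: u\text{ a pattern}\}.
\]
Since no $k$ works, every finite subset of $\Gamma\cup\w{UNA}$ is satisfiable. By compactness, so is the whole set. Its free variables are $\vec x$ and those of $w$. Apart from those in $\D^l_{S_0}$, the only names in $\Gamma$ are $0,1,2$ and the finitely many names in $m$ and in the precondition and successor state axioms. Lemma~\ref{lem:names} thus gives an initial state and an assignment that violate (c$'$).
\end{proofof}

\begin{proofof}{ of Corollary~\ref{cor:short}}
For each $w$ and $A$, a search through all proofs finds a $k$ as in (c). Let $g(n)$ be the largest value found for $|w|\le n$. Put $f(0)=0$ and $f(n+1)=f(n)+g(f(n))$.

Suppose that $p_0$ is initial, $p_0\xrightarrow{\vec\alpha}p$ with $|\vec\alpha|=n$, and $A(\vec x)$ is executable in $p$. By induction, a refinement of $\vec\alpha$ with at most $f(n)$ actions leads from $p_0$ to some $q$. Repeated use of (F2) gives $m(p)=m(q)$. By (F1), $p$ satisfies $m(\pre{A}(\vec x))$, and hence so does $q$. By (c), $A(\vec x)$ has a refinement from $q$ with at most $g(f(n))$ actions.
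\end{proofof}

\begin{proofof}{ of Proposition~\ref{prop:transfer}}
Statement 2 is the case of statement 1 where $\vec\alpha$ is empty, by Lemma~\ref{lem:names}. Conversely, assume statement 2 and the low-level entailment in statement 1. Let $\rho$ be the high-level regression of $\w{Executable}(do(\vec\alpha,S_0))\land\phi[do(\vec\alpha,S_0)]$. For any initial state $p$, we have $p\xrightarrow{\vec\alpha}p'$ for some $p'\models m(\phi)$. By (F1) and (F2), $\vec\alpha$ is executable at the high level from $m(p)$ and leads to $m(p')$. So $m(p)\models\rho$. Hence $T_l\vdash m(\rho)$, and then $T_h\vdash\rho$, which gives the high-level entailment.
\end{proofof}

\subsection{Limits of Verification}

We use the following standard facts \cite{Rogers}. Given an index of a recursively enumerable set $W\subseteq\Nat$, deciding whether $W=\Nat$ is $\Pi^0_2$-complete, and deciding whether $W$ is cofinite is $\Sigma^0_3$-complete. Every $\Pi^1_1$ set has the form $\{e:\forall X\,\theta(e,X)\}$, and every $\Pi^1_2$ set has the form $\{e:\forall X\exists Y\,\theta(e,X,Y)\}$. Here $X,Y$ range over subsets of $\Nat$, and $\theta$ is a formula of first-order arithmetic.

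Let $Q$ be the conjunction of the axioms of Robinson arithmetic, written with fluents for zero and for the graphs of successor, addition and multiplication. Its models are infinite, and it proves every true $\Sigma_1$ sentence. A model of $Q$ is \emph{standard} if each element is the value of a numeral, in which case it is isomorphic to $\Nat$.

A fluent is \emph{static} if no action changes it. A \emph{no-op} is an action that is always possible and has no effect. When a high-level symbol is mapped to a copy of itself, we use the same letter for both.

\begin{proofof}{ of Theorem~\ref{thm:degrees}}
\emph{Upper bounds.} Conditions (a)--(c) of Theorem~\ref{thm:fo} say that for each member of a computable list a suitable proof exists. So \pb{Sound} is in $\Pi^0_2$. A sound abstraction stays sound if its initial description is deleted, and it is then finite. So \pb{HasSound} and \pb{Repair} are in $\Sigma^0_3$.

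Satisfaction of a first-order formula in a state is a $\Delta^1_1$ relation. The statement that all states reachable from $p$ are faithful is built from this relation by number quantifiers, using the formulas $\w{Run}$ and regression. It is therefore $\Delta^1_1$ too. Theorem~\ref{thm:bdl} now gives the $\Pi^1_1$ bound in part 4 and the $\Pi^1_2$ bound for \pb{Complete}.

For \pb{HasExact}, let $\Theta=\{\phi:T_l\vdash m(\phi)\}$. This is the set of sentences true in all images of initial states, and it is recursively enumerable. We claim that a sound and complete abstraction exists iff a sound one exists and every state satisfying $\Theta$ is such an image. This condition is $\Pi^1_2$. It is necessary, because soundness gives $\D^h_{S_0}\subseteq\Theta$, and completeness makes each initial state of $\D_h$ such an image. It is sufficient, because we may use $\Theta$ as the initial description of the sound abstraction.

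\emph{A register machine construction.} Given $W$, compute a register machine that halts on input $n$ iff $n\in W$ \cite{Minsky}. The low-level theory has a unary fluent $P$, a unary fluent $R_i$ for each register, and a propositional fluent for each instruction label. Initially all fluents are empty or false. The value of register $i$ is the size of $R_i$. There are four action types.
\begin{itemize}
\item $\w{add}(x)$ requires $\lnot P(x)$ and adds $x$ to $P$.
\item $\w{start}$ copies $P$ to the input register and makes the first label true.
\item $\w{step}(x)$ performs the current non-halting instruction and updates the label. To increment register $i$, it requires $\lnot R_i(x)$ and adds $x$. To decrement a nonempty register, it requires $R_i(x)$ and removes $x$. If the register to be decremented is empty, it takes the jump, for any $x$.
\item $\w{finish}$ requires the halting label and clears all fluents except $P$.
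\end{itemize}
The high level has copies of $P$ and $\w{add}$, and an action $\w{Check}$ with
\[
m(\w{Check})=\w{start};(\pi x.\w{step}(x))^*;\w{finish}.
\]
The reachable states are the states $p_X$ in which $P$ is a finite set $X$ and everything else is empty. $\w{Check}$ is executable in $p_X$ iff $|X|\in W$, and it then leads back to $p_X$.

Let $\D_h[\psi]$ say that $P$ is initially empty, that $\w{add}$ behaves as above, and that $\w{Check}$ has precondition $\psi$ and no effect. It is sound iff $\psi$ holds in exactly those $p_X$ with $|X|\in W$. Taking $\psi=\w{True}$ shows that \pb{Sound} is $\Pi^0_2$-hard, with one initial state and arities at most one.

If $W$ is cofinite, then $|X|\in W$ is expressed by a first-order sentence $\psi$, and $\D_h[\psi]$ is sound. Suppose instead that $W$ is infinite and not cofinite. If an extension $m'$ had a sound abstraction, then by (F1) the sentence $\chi=m'(\pre{\w{Check}})$ would hold in $p_X$ iff $|X|\in W$. Let $r$ be its quantifier rank. Choose finite sets $X,Y$ of size at least $r$ that avoid the names in $\chi$, with $|X|\in W$ and $|Y|\notin W$. The duplicator wins the $r$-round Ehrenfeucht--Fra\"iss\'e game on $p_X$ and $p_Y$ by respecting these names, equality and membership in $P$. So $\chi$ has the same value in both states, a contradiction.

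Apply this to $W=\{2j:j\in V\}\cup\{2j+1:j\in\Nat\}$, where $V$ is recursively enumerable. The set $W$ is infinite, and it is cofinite iff $V$ is. So \pb{HasSound} and \pb{Repair} are $\Sigma^0_3$-hard.

\emph{Mappings to primitive actions.} Let $\sigma(x)$ be a $\Sigma_1$ definition of $W$. The low level has the static fluents of $Q$ and a unary fluent $\w{Cnt}$. Initially $Q$ holds and $\w{Cnt}$ contains just zero. One action is always possible and moves $\w{Cnt}$ to the successor. A second action has no effect and has precondition $\exists x(\w{Cnt}(x)\land\sigma(x))$. The high level has no fluents, and has two no-ops mapped to these actions. It is sound iff $\sigma(n)$ holds for every numeral $n$ in every state satisfying $Q$. If $W=\Nat$, this is true because $Q$ proves each $\sigma(n)$. Otherwise a standard model refutes it. This completes parts 1 and 2.

\emph{Part 3.} Both levels have one no-op, the static fluents of $Q$, and a static unary fluent $X$, all mapped to their copies. The low level also has static unary fluents $Y$ and $I$. Let $\w{Cut}$ say that $I$ contains zero, is closed under successor, and omits some element. Put
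\[
\D^h_{S_0}=\{Q\},\qquad \D^l_{S_0}=\{Q\land(\w{Cut}\lor\theta(e,X,Y))\}.
\]
All states are faithful, and the abstraction is sound. Every nonstandard initial state of $\D_h$ is the image of an initial state: let $I$ be the set of values of numerals. In a standard state $\w{Cut}$ is false for all $I$, so the state is such an image iff $\theta(e,X,Y)$ holds for some $Y$. Hence $\D_h$ is complete iff $\forall X\exists Y\,\theta(e,X,Y)$.

For \pb{HasExact}, we show that if some $\D_h'$ is sound and complete, then $\D_h$ is complete. Suppose that a state satisfying $Q$ falsifies an initial axiom $\phi$ of $\D_h'$. By compactness and the L\"owenheim--Skolem theorem, $Q\land\lnot\phi$ has a countable nonstandard model in which the finitely many names of $\phi$ denote distinct elements. Transport it to a state, as in Lemma~\ref{lem:names}. This state is the image of an initial state and falsifies $\phi$, contradicting the soundness of $\D_h'$. So every initial state of $\D_h$ is an initial state of $\D_h'$, and hence is the image of an initial state of $\D_l$.

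\emph{Part 4.} Both levels have one no-op, the static fluents of $Q$, and a static unary fluent $X$. Identify $\N$ computably with $\Nat$. Let $\D^l_{S_0}$ be the set of true ground literals about zero, successor, addition and multiplication, and let $\D^h_{S_0}=\{\theta(e,X)\}$. Then $\D_h$ is sound iff $\forall X\,\theta(e,X)$.
\end{proofof}

\subsection{Verification for Bounded Theories}

Let $C$ be a finite set of names. Two tuples have the same \emph{type over $C$} if they satisfy the same equalities among their entries and the members of $C$. This holds iff a permutation of $\N$ that fixes each member of $C$ maps one tuple to the other. Such permutations preserve every equality formula whose names are in $C$.

\begin{lem}\label{lem:closure}
Given an equality formula $E(\vec x,t,t')$, where $t,t'$ are tuples of the same length $\ell$, one can compute in polynomial time an equality formula $E^*(\vec x,t,t')$ that defines, for each $\vec x$, the reflexive transitive closure of $E$.
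\end{lem}

\begin{proofof}{}
Fix $\vec x$ and a shortest $E$-path $t_0,\dots,t_n$ between two tuples. Let $C$ be the set of names in $E$, and let $C'$ consist of $C$ and the entries of $\vec x$ and $t_n$. Suppose that $t_i$ and $t_j$, with $i<j$, have the same type over $C'$. A permutation fixing $C'$ then maps $t_j,\dots,t_n$ to an $E$-path from $t_i$ to $t_n$ of length $n-j$. This gives a shorter path, which is impossible. So $n$ is less than the number of types, which is at most $K=(|C|+|\vec x|+2\ell)^\ell$.

Put $E_0(t,t')\doteq t=t'\lor E(\vec x,t,t')$. With fresh variables at each stage, let $E_{i+1}(t,t')$ be
\[
\exists v\,\forall v_1,v_2\,\Big(\big((v_1=t\land v_2=v)\lor(v_1=v\land v_2=t')\big)\limp E_i(v_1,v_2)\Big).
\]
Then $E_i$ says that there is a path of length at most $2^i$. Take $E^*=E_{\lceil\log_2K\rceil}$. The number of stages is polynomial, and each stage uses the previous formula once.
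\end{proofof}

\begin{proofof}{ of Lemma~\ref{lem:codes}}
Let $\w{Init}(z)$ be $(\bigwedge\D^l_{S_0})\at z$. For $\delta=m(A(\vec x))$, let $E_A(\vec x,(z,c),(z',c'))$ be
\[
\bigvee_B\exists\vec v\,\Big(\big(\pre{B}(\vec v)\land\w{Step}_{\delta,B}(c,\vec v,c')\big)\at z\land\bigwedge_F\forall\vec y\,\big(F(\vec y)\at{z'}\equiv\ssa{F,B}(\vec y,\vec v)\at z\big)\Big),
\]
where $B$ and $F$ range over the low-level action types and fluents. Let $\w{Tr}_A(\vec x,z,z')$ be
\[
\exists z'',c\,\Big(E_A^*(\vec x,(z,\vec0),(z'',c))\land\w{Fin}_\delta(c)\at{z''}\land\bigwedge_F\forall\vec y\,\big(F(\vec y)\at{z''}\equiv F(\vec y)\at{z'}\big)\Big).
\]
By Lemma~\ref{lem:prog}, this holds iff $\delta$ has a terminating execution from $\st(z)$ to $\st(z')$ through states that have codes. Every $b$-bounded state has a code. So if $\st(z)$ is reachable, every execution qualifies, which proves statement 2.

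Let $\w{Path}$ be the closure of $\bigvee_A\exists\vec x.\w{Tr}_A$ given by Lemma~\ref{lem:closure}. Statement 3 follows by induction on the length of the path. Finally, put $\w{Reach}(z)\doteq\exists z_0(\w{Init}(z_0)\land\w{Path}(z_0,z))$. This holds of every code of a reachable state. For an initial state take $z_0=z$, and otherwise note that a $\w{Tr}_A$ step may end in any code of its target. Lemma~\ref{lem:closure} is applied at only two nested levels, so the whole construction takes polynomial time.
\end{proofof}

\begin{proofof}{ of Theorem~\ref{thm:sentences}}
Let $\w{Ok}(z)$ be the conjunction, over the high-level action types $A$ and fluents $F$, of
\begin{gather*}
\forall\vec x\,\big(m(\pre{A}(\vec x))\at z\equiv\exists z'.\w{Tr}_A(\vec x,z,z')\big),\\
\forall\vec x,\vec y,z'\,\big(\w{Tr}_A(\vec x,z,z')\limp(m(\ssa{F,A}(\vec y,\vec x))\at z\equiv m(F(\vec y))\at{z'})\big).
\end{gather*}
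For reachable $\st(z)$, it says that $\st(z)$ is faithful. Define
\begin{align*}
\w{Good}(z)&\doteq\w{Init}(z)\land\forall z'(\w{Path}(z,z')\limp\w{Ok}(z')),\\
\w{Snd}&\doteq\forall z\,\big(\w{Init}(z)\limp\w{Good}(z)\land m(\textstyle\bigwedge\D^h_{S_0})\at z\big),\\
\w{Cmp}&\doteq\exists z\,(\w{Good}(z)\land\w{Img}(z)).
\end{align*}
By Theorem~\ref{thm:bdl}, $\D_h$ is sound iff $\w{Snd}$ is true, and complete iff all its initial states satisfy $\w{Cmp}$. By Lemma~\ref{lem:names}, the latter is equivalent to $T_h\vdash\w{Cmp}$.
\end{proofof}

We prove Theorem~\ref{thm:pspace} last, as it uses Theorems~\ref{thm:synth} and~\ref{thm:repair}. We note here three facts needed for it and for Theorem~\ref{thm:synth}.

First, the truth of equality sentences is in \PSPACE{}: at each quantifier it suffices to try the names in the sentence, the values already chosen, and one new object. Second, plan existence for propositional STRIPS is \PSPACE-complete \cite{Bylander}. Third, plan existence for function-free STRIPS, with operators that have parameters and are part of the input, is \EXPSPACE-complete \cite{ENS}.

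A STRIPS problem translates directly into a BAT with one initial state, with preconditions that restrict action parameters to the given constants. If there are $n\ge1$ constants and the maximum arity is $r$, this BAT is bounded by $b=n^r$. This bound has polynomially many bits, and it is $1$ in the propositional case.

\subsection{Synthesis}

\begin{proofof}{ of Theorem~\ref{thm:synth}}
The time bound follows from Lemma~\ref{lem:codes}. Clearly 3 implies 1. If a sound abstraction exists, then by (F1) and (F2) the image of a reachable state determines its executable actions and the images of its successors. So 1 implies 2.

Assume 2, and let $p$ be reachable. By Lemma~\ref{lem:codes}, $m(p)$ satisfies the formula $\pre{A}(\vec x)$ of $\D^\star(m)$ iff $A(\vec x)$ is executable in some reachable $q$ with $m(q)=m(p)$. As $m$ is Markovian, this holds iff $A(\vec x)$ is executable in $p$. This proves (F1).

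Now let $p\xrightarrow{A(\vec x)}p'$. The state $m(p)$ satisfies $\ssa{F,A}(\vec y,\vec x)$ iff there are a reachable $q$ and a $q'$ with $m(q)=m(p)$, $q\xrightarrow{A(\vec x)}q'$ and $q'\models m(F(\vec y))$. The pair $(p,p')$ meets the first two requirements, and every pair that meets them has $m(q')=m(p')$. So the condition is equivalent to $p'\models m(F(\vec y))$. This proves (F2).

The initial states of $\D^\star(m)$ are exactly the images of the initial states of $\D_l$. Theorem~\ref{thm:bdl} now gives 3.

For the last claim, translate a function-free STRIPS problem into a BAT. Add an action $\w{reset}$ that has the goal as its precondition and restores the initial state. Take no high-level fluents and one high-level action $A$, with $m(A)=(|_B\,\pi\vec v.B(\vec v))^*;\w{reset}$, where $B$ ranges over the operators. The only reachable state is the initial one, so $m$ is Markovian. In any sound abstraction, $\pre{A}$ is an equality sentence that is true iff a plan exists. An algorithm running in the stated time would therefore place an \EXPSPACE-complete problem in \PSPACE. This contradicts the space hierarchy theorem.
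\end{proofof}

\begin{proofof}{ of Proposition~\ref{prop:unbounded}}
(1) We have seen that the Markov property is necessary. For sufficiency, code the $b$-bounded high-level states by tuples $z$, and consider the following sets:
\begin{itemize}
\item the codes $z$ of images of initial states;
\item for each $A$, the tuples $(z,\vec x)$ such that $z$ codes the image of a reachable state in which $A(\vec x)$ is executable;
\item for each $A$ and $F$, the tuples $(z,\vec x,\vec y)$ such that $z$ codes the image of a reachable state with an $A(\vec x)$-successor satisfying $m(F(\vec y))$.
\end{itemize}
Let $C$ consist of $1$ and the finitely many names that occur in $\D^l_{S_0}$, in the low-level precondition and successor state axioms, and in $m$. Permutations that fix $C$ preserve initial states and commute with images, transitions and decoding. So each of these sets is a finite union of types over $C$, and is defined by an equality formula. Conjoin each formula with $\bigwedge_F\forall\vec y(F(\vec y)\equiv F(\vec y)\at z)$ and quantify $z$ existentially. Use the results as the initial axiom, $\pre{A}$ and $\ssa{F,A}$, respectively. On images of reachable states they have the same meaning as the axioms of $\D^\star(m)$, and the initial axiom defines the images of the initial states. So the proof of Theorem~\ref{thm:synth} applies.

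For non-computability, take one no-op at each level and static fluents. Let $\D^l_{S_0}=\{H\limp Q\land\lnot\sigma(0)\}$, where $H$ is propositional and $\sigma$ is a $\Sigma_1$ definition of $W$. Let the only high-level fluent be a copy of $H$. This mapping is Markovian. A finite sound and complete abstraction has an initial state with $H$ true iff $0\notin W$. Given the abstraction, this is decidable, since it amounts to the truth of an equality sentence. Computing the abstraction would thus decide whether $0\in W$.

(2) Use the register machine construction with $W$ the set of even numbers. Distinct reachable states have distinct images, and each action has at most one successor state. So $m$ is Markovian. We showed above that no extension has a sound abstraction.
\end{proofof}

\subsection{Repairing a Mapping}

\begin{proofof}{ of Theorem~\ref{thm:repair}}
For reachable $p,q$, write $p\approx q$ if $p'$ and $q'$ agree whenever $p\xrightarrow{\vec\alpha}p'$ and $q\xrightarrow{\vec\alpha}q'$, for any sequence $\vec\alpha$, including the empty one. Thus $m$ is uniform iff $p\approx p$ for all initial $p$. The relation is symmetric, and it satisfies
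\begin{equation}\label{eq:cong}
p\approx q,\quad p\xrightarrow{\alpha}p',\quad q\xrightarrow{\alpha}q'\quad\Longrightarrow\quad p'\approx q'.
\end{equation}
It is also transitive. Let $p\approx q\approx r$, $p\xrightarrow{\vec\alpha}p'$ and $r\xrightarrow{\vec\alpha}r'$. Related states have the same executable actions, so by \eqref{eq:cong} and induction on $\vec\alpha$ there is a $q'$ with $q\xrightarrow{\vec\alpha}q'$. Both $p'$ and $r'$ agree with $q'$, and hence with each other. If $m$ is uniform, then \eqref{eq:cong} makes $\approx$ reflexive on all reachable states, so it is an equivalence relation.

\emph{Definition of $m^+$.} Let
\begin{align*}
\w{Same}(z_1,z_2)&\doteq\bigwedge_F\forall\vec y\,\big(m(F(\vec y))\at{z_1}\equiv m(F(\vec y))\at{z_2}\big),\\
\w{Agree}(z_1,z_2)&\doteq\w{Same}(z_1,z_2)\land{}\\
&\qquad\bigwedge_A\forall\vec x\,\big(\exists z'.\w{Tr}_A(\vec x,z_1,z')\equiv\exists z'.\w{Tr}_A(\vec x,z_2,z')\big),\\
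J((z_1,z_2),(z_1',z_2'))&\doteq\bigvee_A\exists\vec x\,\big(\w{Tr}_A(\vec x,z_1,z_1')\land\w{Tr}_A(\vec x,z_2,z_2')\big),\\
\w{Sim}(z_1,z_2)&\doteq\forall z_1',z_2'\,\big(J^*((z_1,z_2),(z_1',z_2'))\limp\w{Agree}(z_1',z_2')\big).
\end{align*}
On codes of reachable states, $\w{Sim}$ defines $\approx$. Add a high-level fluent $G$ whose arity is the length of a code, and put
\[
m^+(G(z))\doteq\w{Reach}(z)\land\exists z'\Big(\w{Sim}(z',z)\land\bigwedge_F\forall\vec y\,\big(F(\vec y)\equiv F(\vec y)\at{z'}\big)\Big),
\]
where $F$ now ranges over the low-level fluents. This is computable in polynomial time by Lemmas~\ref{lem:codes} and~\ref{lem:closure}. In a reachable state $p$, the formula holds of exactly the codes of the reachable states $q$ with $p\approx q$. Since $p\approx q$ also implies $m(p)=m(q)$, a uniform $m$ satisfies, for all reachable $p,q$,
\begin{equation}\label{eq:kernel}
m^+(p)=m^+(q)\quad\Longleftrightarrow\quad p\approx q.
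\end{equation}

\emph{The equivalences.} Extensions do not change the transitions or the reachable states, so they preserve $b$-boundedness. If $m$ is uniform, then \eqref{eq:cong} and \eqref{eq:kernel} show that $m^+$ is Markovian. Theorem~\ref{thm:synth} then gives statement 3. Clearly 3 implies 1.

Suppose that an extension $m'$ has a sound abstraction. Then $m'$ is Markovian. Let $p,q$ be reachable with $m'(p)=m'(q)$. By induction, any states reached from $p$ and $q$ by the same sequence have the same image under $m'$. They therefore agree with respect to $m'$, and so with respect to $m$. Hence $p\approx q$. Taking $p=q$ shows that $m$ is uniform, so 1 implies 2. Then \eqref{eq:kernel} gives $m^+(p)=m^+(q)$, which proves that $m^+$ is coarsest.
\end{proofof}

\subsection{Complexity for Bounded Theories}

\begin{proofof}{ of Theorem~\ref{thm:pspace}}
\emph{Upper bounds.} \pb{Sound} reduces to the truth of $\w{Snd}$. By Theorem~\ref{thm:synth}, \pb{HasSound} and \pb{HasExact} both reduce to the soundness of $\D^\star(m)$. By Theorem~\ref{thm:repair}, \pb{Repair} reduces to the soundness of $\D^\star(m^+)$ relative to $m^+$. All four problems are therefore in \PSPACE.

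\pb{Complete} is in $\Sigma^0_1$ by Theorem~\ref{thm:sentences}. If the initial states of $\D_h$ are $b$-bounded, code them by tuples $z$. Completeness is then the truth of the equality sentence $\forall z\,((\bigwedge\D^h_{S_0})\at z\limp\w{Cmp}\at z)$. If $b$ is in binary, rewriting it in unary gives the \EXPSPACE{} bounds.

\emph{Lower bounds.} Translate a STRIPS problem into a BAT. Add a propositional fluent $H$, initially false, and two actions $\w{on}$ and $\w{off}$. Both have the goal as precondition, and they make $H$ true and false, respectively. The high-level theory $\D_h$ copies all fluents, the initial description and the STRIPS operators. It has one more action, which is never possible and is mapped to $\w{on}|\w{off}$.

If there is no plan, then all reachable states are faithful, and $\D_h$ is sound and complete. If there is a plan, then a goal state is reachable from the unique initial state and is not faithful. So $\D_h$ is neither sound nor complete. Moreover, the two refinements of the extra action lead from this state to states that differ on $H$. So $m$ is not uniform, and no extension has a sound abstraction.

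All five problems thus have a positive answer iff there is no plan. Propositional STRIPS gives \PSPACE-hardness with $b=1$. Function-free STRIPS gives \EXPSPACE-hardness with $b$ in binary.

Finally, let $\D_l$ have one no-op and no fluents. Let $\D_h$ have one no-op and the static fluents of $Q$, all mapped to $\w{False}$. Its initial axiom says that either all fluents are empty or $Q\land\lnot\sigma(0)$ holds, where $\sigma$ is a $\Sigma_1$ definition of $W$. Then $\D_h$ is complete iff no state satisfies $Q\land\lnot\sigma(0)$, that is, iff $0\in W$. So \pb{Complete} is $\Sigma^0_1$-hard.
\end{proofof}

\end{document}
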